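\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm,mathrsfs}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{cor}{Corollary}
\theoremstyle{definition}
\newtheorem{exa}{Example}

\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\sB}{\mathscr{B}}
\newcommand{\sR}{\mathscr{R}}
\newcommand{\gP}{\mathbf{P}}
\newcommand{\gQ}{\mathbf{Q}}
\newcommand{\gT}{\mathbf{T}}
\newcommand{\gW}{\mathbf{W}}
\newcommand{\gq}{\mathbf{q}}
\newcommand{\gv}{\mathbf{v}}
\newcommand{\gw}{\mathbf{w}}
\newcommand{\et}{^{\star}}
\newcommand{\Red}{\mathrm{Red}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\begin{document}
\title[Recursive T-posteriors]{Robust Estimation from Arbitrarily Dependent Data via Recursive T-Posteriors}
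\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We introduce a modification of Bayes' rule that estimates the conditional distributions of an arbitrary stochastic process in a single pass. It satisfies a Hellinger oracle inequality, uniformly in time, with no condition of stationarity, mixing or boundedness and no tuning parameter. The model may be misspecified and the data corrupted. For every model, the remainder term can be reduced to a constant multiple of the minimax redundancy for independent and well-specified data, which is the optimal order when the densities are bounded from above and below. We also show that VC and local dimensions no longer control the risk under dependence. The method extends to point processes, and we apply it to Hawkes processes with added and deleted points.
\end{abstract}

\maketitle

\section{Introduction}
We observe a process $X_1,X_2,\ldots$ and wish to estimate the conditional distribution $P_t\et$ of each term given the past. A model provides candidates $P_{\theta,t}=p_{\theta,t}\cdot\mu$, indexed by $\theta\in\Theta$. We look for an estimator whose Hellinger loss is at most a multiple of that of the best candidate, plus a complexity term, \emph{whatever the law of the process}.

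For independent data, this is achieved by $T$-estimators (Birg\'e, 2006), by $\rho$-estimators (Baraud et al., 2017; Baraud and Birg\'e, 2018) and by the $T$-posteriors of Baraud (2024) and Baraud and Romon (2026). Dependence is one of the motivations of the latter paper, although both of its applications start from ideal data that are independent. We solve the problem for arbitrary processes, and in a strong form: the estimator of $P_t\et$ is announced before $X_t$ is seen.

Our method is a recursion. Starting from a prior $\Pi_0=\Pi$ on $\Theta$, we set
\begin{equation}\label{eq-rec}
\frac{d\Pi_t}{d\Pi_{t-1}}(\theta)=\frac12\left(1+\frac{\sqrt{p_{\theta,t}(X_t)}}{m_t(X_t)}\right)
\quad\text{with}\quad m_t=\int_\Theta\sqrt{p_{\theta,t}}\,d\Pi_{t-1}(\theta).
\end{equation}
In words, we apply Bayes' rule to the square root of the likelihood and move only half of the way.

The heuristic is as follows. Under Bayes' rule, one observation may destroy the mass of a good candidate. Under \eqref{eq-rec}, this mass is divided by $1+\psi(m_t/\sqrt{p_{\theta,t}})$, evaluated at $X_t$, where
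\[
\psi(u)=\frac{u-1}{u+1}
\]
is the bounded function on which $\rho$-estimation is built. Each step is thus a robust test between $\theta$ and a single opponent, the sub-probability density $m_t^2$. We shall see that the conditional mean of the divisor is at most
\[
1+\frac52h^2(P_t\et,P_{\theta,t})-\frac12\int_\Theta h^2(P_t\et,P_{\theta',t})\,d\Pi_{t-1}(\theta'),
\]
where $h$ is the Hellinger distance. The mass of $\theta$ therefore tends to grow whenever a draw from $\Pi_{t-1}$ is more than five times worse than $\theta$. Since a mass cannot exceed one, the total excess is at most of order $\log(1/\Pi(\{\theta\}))$. Only one conditional distribution appears at a time in this argument, so the dependence plays no role.

\subsection{Sequential versus batch estimators}
The Bayes predictive distributions are known to satisfy a cumulative risk bound which does not require independence; see Barron (1987), Yang and Barron (1999) and Catoni (2004). The approximation term is, however, a Kullback--Leibler divergence, and may be infinite when the Hellinger distance is tiny. Passing from one to the other requires bounds on likelihood ratios. Rohatgi et al.\ (2025) show that this is a real defect of the logarithmic loss. They also note that the $\rho$-estimator, which avoids it, requires an impractical min-max optimisation. Khribch and Alquier (2026) propose variational approximations of a related criterion for independent data.

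A sequential bound does not follow from a batch one without loss. Foster et al.\ (2024) prove that a generic conversion may multiply the risk by $\log|\Theta|$. They also explain why sequential Hellinger bounds are the ones needed in interactive decision making.

The two ingredients of \eqref{eq-rec} have been used separately. Square roots of likelihoods appear in Walker and Hjort (2001). Averaging the current distribution with its Bayes update is the principle of the predictive recursion of Newton (2002) and of the Soft-Bayes algorithm of Orseau et al.\ (2017), where small steps serve to learn a mixture.

\subsection{Robustness under dependence}
Tests between all pairs of a countable family have been applied to certain dependent data. Sart (2014), building on Baraud (2011), obtained in this way oracle inequalities for the transition density of a Markov chain. His loss is a random Hellinger loss similar to ours. Bhattacharyya et al.\ (2026) treat controlled chains without stationarity. Lecestre (2023) uses $\rho$-estimators for the stationary law of a mixing process. These are all batch procedures. We know of no earlier sequential estimator that satisfies a Hellinger oracle inequality with universal constants for arbitrary processes and models.

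\subsection{What is new here?}
Theorem~\ref{thm-main} establishes such an inequality for \eqref{eq-rec}. For a countable model, it implies that with probability at least $1-e^{-\xi}$, for all $n$ and $\theta$,
\[
\sum_{t=1}^n\int h^2(P_t\et,P_{\theta',t})\,d\Pi_{t-1}(\theta')\le 5\sum_{t=1}^nh^2(P_t\et,P_{\theta,t})+4\log\frac1{\Pi(\{\theta\})}+4N_n+2\xi,
\]
where $N_n$ is the number of corrupted observations. With $M$ candidates the cost is $O(nM)$ operations, as for Bayes' rule. A direct evaluation of the $T$-posterior takes $nM^2$.

We then identify the complexity that governs the problem. Theorem~\ref{thm-code} turns any sequential code, designed for independent and well-specified data, into an estimator that withstands dependence, misspecification and corruption. Its remainder term is nine times the redundancy of the code. Theorem~\ref{thm-lower} gives a converse. It also shows that adding one suitable candidate to a model makes estimation from the whole sample as hard as prediction. As a consequence, the VC bounds of $\rho$-estimation and the local complexity bound of Baraud and Romon cannot be extended to arbitrary processes, by any estimator.

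Finally, Theorem~\ref{thm-pp} is the analogue of Theorem~\ref{thm-main} for point processes with arbitrary predictable intensities.

\subsection{Organisation of the paper and notation}
Sections~\ref{sec-set} and~\ref{sec-res} describe the framework and the quantity that appears in our bounds. The main result is in Section~\ref{sec-main}, optimality is studied in Section~\ref{sec-opt} and point processes in Section~\ref{sec-pp}. We prove Theorem~\ref{thm-main} in Section~\ref{sec-pf} and the other results in Section~\ref{sec-other}.

For finite measures $S$ and $S'$, we write $|S|$ for the total mass, $S(F)=\int F\,dS$ and $h^2(S,S')=\frac12\int(\sqrt{dS}-\sqrt{dS'})^2$. The Kullback--Leibler divergence is $K$. We freely use the convexity of $h^2$, the bound $h^2(S,S'')\le2h^2(S,S')+2h^2(S',S'')$ and, for probabilities, $2h^2\le K$. For a real measurable function $F$ which is bounded from below,
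\begin{equation}\label{eq-gibbs}
-\log\int e^{-F}d\Pi=\min_\nu\,[\nu(F)+K(\nu,\Pi)].
\end{equation}
The minimum runs over probabilities and is attained at $\nu\propto e^{-F}\cdot\Pi$. The letter $C$ stands for a numerical constant that may vary.

\section{The statistical setting}\label{sec-set}
Let $(\cF_t)_{t\ge0}$ be a filtration and $\cX$ a standard Borel space with a $\sigma$-finite measure $\mu$. The ideal data form an adapted process $(X_t\et)_{t\ge1}$ with values in $\cX$. We denote by $P_t\et$ the conditional distribution of $X_t\et$ given $\cF_{t-1}$. Nothing is assumed about it, not even that it is dominated by $\mu$.

We observe another adapted process $(X_t)_{t\ge1}$ and set
\[
N_n=|\{t\le n,\ X_t\ne X_t\et\}|.
\]
The corruption at time $t$ may thus depend on the past and on $X_t\et$. Corruptions that anticipate the future are considered in Section~\ref{sec-ant}.

Before $X_t$, we observe an $\cF_{t-1}$-measurable covariate $W_t$ with values in a measurable space $\cW$. It may contain the time, the observed past, exogenous variables, or actions chosen by the statistician. A model is a family of probability densities $p_\theta(\cdot|w)$ with respect to $\mu$, jointly measurable in $(\theta,w,x)$. We set $p_{\theta,t}=p_\theta(\cdot|W_t)$ and $P_{\theta,t}=p_{\theta,t}\cdot\mu$. The loss of $\theta$ up to time $n$ is the random variable
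\[
L_n(\theta)=\sum_{t=1}^nh^2(P_t\et,P_{\theta,t}).
\]
For instance, let $X\et$ be an $(\cF_t)$-Markov chain of order $k$ with parameter $\theta\et$ and known initial values, and let $W_t=(X_{t-1},\ldots,X_{t-k})$. Then $L_n(\theta\et)\le kN_n$.

\section{The resolvability of the model along a trajectory}\label{sec-res}
\subsection{Definition}
Given a prior $\Pi$, we set
\begin{equation}\label{eq-Phi}
\Phi_n=-4\log\int_\Theta e^{-5L_n(\theta)/4}d\Pi(\theta)=\min_\nu\,[5\nu(L_n)+4K(\nu,\Pi)].
\end{equation}
This is a pathwise Hellinger version of the index of resolvability of Barron and Cover (1991). The measure $\nu$ may depend on the whole trajectory.

\subsection{Some bounds}
A Dirac mass gives $\Phi_n\le5L_n(\theta)+4\log(1/\Pi(\{\theta\}))$. More generally, consider the random balls
\begin{equation}\label{eq-ball}
\sB_n(\theta,r)=\Big\{\theta'\in\Theta,\ \sum_{t=1}^nh^2(P_{\theta,t},P_{\theta',t})\le r\Big\}.
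\end{equation}
Conditioning $\Pi$ on one of them, we get
\begin{equation}\label{eq-mass}
\Phi_n\le\inf_{\theta\in\Theta,\,r\ge0}\left[10L_n(\theta)+10r+4\log\frac1{\Pi(\sB_n(\theta,r))}\right].
\end{equation}
The critical radius of Baraud and Romon (2026), computed along the trajectory, therefore controls the complexity term. Their bounds on this radius, by entropy and for hierarchical priors, apply here as well.

\begin{exa}[Stochastic regression]
Let $\Theta=\cW=\R^d$ and $p_\theta(x|w)=q(x-\langle\theta,w\rangle)$. Suppose that the squared Hellinger distance between $q$ and $q(\cdot-\delta)$ is at most $A|\delta|^\alpha$ for all $\delta$, with $\alpha>0$. Then $\sB_n(\theta,1)$ contains the cube of side $(1+A\sum_t|W_t|_1^\alpha)^{-1/\alpha}$ centred at $\theta$. For a product of standard Cauchy priors, \eqref{eq-mass} gives, for every $\theta$,
\[
\Phi_n\le10L_n(\theta)+Cd\Big[\log(2+|\theta|_\infty)+\frac1\alpha\log\Big(1+A\sum_{t=1}^n|W_t|_1^\alpha\Big)\Big].
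\]
This covers autoregressions with unit roots, and noise densities that are discontinuous, unbounded or heavy-tailed.
\end{exa}

\section{The recursive posterior and its main properties}\label{sec-main}
\subsection{The posterior distribution}
For a probability $\rho$ on $\Theta$ and a jointly measurable family $(p_\theta)$ of nonnegative functions on $\cX$, let $m=\int\sqrt{p_\theta}\,d\rho(\theta)$ and
\begin{equation}\label{eq-g}
g(\theta,x)=\begin{cases}\frac12\big(1+\sqrt{p_\theta(x)}/m(x)\big)&\text{if }0<m(x)<\infty,\\ 1&\text{otherwise.}\end{cases}
\end{equation}
Note that $g\ge1/2$ and $\int g(\theta,x)\,d\rho(\theta)=1$ for every $x$. We write $g_t$ for this function when $\rho=\Pi_{t-1}$ and $p_\theta=p_{\theta,t}$. The \emph{recursive $T$-posterior} is defined by $\Pi_0=\Pi$ and $\Pi_t=g_t(\cdot,X_t)\cdot\Pi_{t-1}$.

At time $t$ we estimate $P_t\et$ by $P_{\theta,t}$, with $\theta$ drawn from $\Pi_{t-1}$. The cumulative loss, averaged over these draws, is
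\[
R_n=\sum_{t=1}^n\int_\Theta h^2(P_t\et,P_{\theta,t})\,d\Pi_{t-1}(\theta).
\]
By convexity, the non-randomised forecasts $\widehat P_t=\int P_{\theta,t}\,d\Pi_{t-1}(\theta)$ satisfy $\sum_{t\le n}h^2(P_t\et,\widehat P_t)\le R_n$.

\subsection{The main result}
\begin{thm}\label{thm-main}
In the setting of Section~\ref{sec-set}, let $\Pi$ be any prior and $\xi>0$. With probability at least $1-e^{-\xi}$,
\[
R_n\le\Phi_n+4N_n+2\xi\quad\text{for all }n\ge1.
\]
Moreover, $\E[R_n]\le\E[\Phi_n+4N_n]$ for all $n\ge1$.
\end{thm}
The proof is given in Section~\ref{sec-pf}. To obtain a single parameter that fits the whole trajectory, we use the observable quantity
\[
\widehat L_n(\theta)=\sum_{t=1}^n\int_\Theta h^2(P_{\theta,t},P_{\theta',t})\,d\Pi_{t-1}(\theta').
\]
\begin{cor}\label{cor-single}
Draw $\widehat\theta$ from the probability proportional to $e^{-5\widehat L_n/8}\cdot\Pi$. With probability at least $1-2e^{-\xi}$,
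\[
L_n(\widehat\theta)\le7\Phi_n+24N_n+16\xi.
\]
\end{cor}

\subsection{Stationary data}
For a stationary process, we get a bound on the risk of the next prediction. It does not even require ergodicity.
\begin{cor}\label{cor-stat}
Let $(W_t,X_t)_{t\in\mathbb Z}$ be stationary and uncorrupted, with $\cF_t=\sigma(X_s,W_{s+1},\,s\le t)$. Choose $k$ uniformly in $\{0,\ldots,n-1\}$, run the recursion on the observations of indices $n-k,\ldots,n-1$, and draw $\widetilde\theta$ from the resulting distribution. Then
\[
\E\big[h^2(P_n\et,P_{\widetilde\theta,n})\big]\le\inf_\nu\left[5\int_\Theta\E\big[h^2(P_1\et,P_{\theta,1})\big]d\nu(\theta)+\frac{4K(\nu,\Pi)}n\right].
\]
\end{cor}

In a parametric model, this bound contains a factor $\log n$. For i.i.d.\ data it can be removed by restarting the recursion, which recovers the parametric rate of the $T$-posterior. Cut the sample into consecutive blocks of sizes $2,4,\ldots,2^J$, with $J$ as large as possible. Take any $\widetilde\theta_0$, and let $\widetilde\theta_j$ be the estimator of Corollary~\ref{cor-stat} on the $j$th block, for the prior
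\[
\Pi^{(j)}\propto\exp\big[-2^jh^2(P_\theta,P_{\widetilde\theta_{j-1}})/96\big]\cdot\Pi .
\]
\begin{prop}\label{prop-loc}
Let $X_1,\ldots,X_n$, $n\ge2$, be i.i.d.\ with distribution $P\et$, without covariates. Let $\theta\et\in\Theta$, $D\ge1$ and $\sB(r)=\{\theta,\ h^2(P_\theta,P_{\theta\et})\le r\}$. If $0<\Pi(\sB(2r))\le e^D\Pi(\sB(r))$ for all $r>0$, then
\[
\E\big[h^2(P\et,P_{\widetilde\theta_J})\big]\le C\big[h^2(P\et,P_{\theta\et})+D/n\big].
\]
\end{prop}

\subsection{Corruptions that anticipate the future}\label{sec-ant}
Theorem~\ref{thm-main} does not cover an adversary who sees the whole sample before modifying it. In that case a batch bound remains available, for the original $T$-posterior. We recall its definition. With the conventions $0/0=1$ and $\psi(\infty)=1$, let
\begin{gather*}
\gT(\theta,\theta')=\sum_{t=1}^n\psi\left(\sqrt{\frac{p_{\theta'}(X_t|W_t)}{p_\theta(X_t|W_t)}}\right),\qquad
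\widetilde\Pi_\theta\propto e^{\lambda\gT(\theta,\cdot)}\cdot\Pi,\\
\overline\gT(\theta)=\int_\Theta\gT(\theta,\theta')\,d\widetilde\Pi_\theta(\theta'),\qquad
\Pi_X\propto e^{-\lambda(1-\beta)\overline\gT}\cdot\Pi.
\end{gather*}
\begin{prop}\label{prop-ant}
Let the ideal data $(W_t\et,X_t\et)$ be as in Section~\ref{sec-set}, and define $L_n$ and $\Phi_n$ with the covariates $W_t\et$. Let $(W_t,X_t)_{t\le n}$ be arbitrary random variables, and $N$ the number of indices $t$ with $(W_t,X_t)\ne(W_t\et,X_t\et)$. For $\lambda\in(0,1/8)$ and $\beta\in(0,1)$, with probability at least $1-e^{-\xi}$,
\[
\Pi_X(L_n)\le C(\lambda,\beta)\,(\Phi_n+N+\xi).
\]
\end{prop}
The proof is a martingale variant of the PAC-Bayesian argument of Khribch and Alquier (2026).

\section{The complexity of a model under dependence}\label{sec-opt}
We now fix $n$ and ask for the best remainder term that a given model allows. A \emph{forecaster} is a sequence of possibly randomised estimators $\widehat P_t$, $t\le n$, where $\widehat P_t$ only uses $W_1,\ldots,W_t$ and $X_1,\ldots,X_{t-1}$. The \emph{minimax remainder} $\sR_n$ is the infimum of the numbers $r$ for which some forecaster satisfies
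\[
\E\Big[\sum_{t=1}^nh^2(P_t\et,\widehat P_t)\Big]\le\E\Big[10\inf_{\theta\in\Theta}L_n(\theta)+4N_n\Big]+r
\]
for all the processes of Section~\ref{sec-set}. If necessary, the expectation on the right is an outer one.

\subsection{From codes to robust estimators}
A \emph{code} is a sequence of jointly measurable probability densities $q_t(\cdot|w_1,\ldots,w_t,y_1,\ldots,y_{t-1})$ on $\cX$, for $t\le n$. Given $\gw\in\cW^n$, let $\gQ_\gw$ be the probability on $\cX^n$ with density $\prod_tq_t$, and $\gP_{\theta,\gw}$ the product probability with density $\prod_tp_\theta(y_t|w_t)$. The minimax redundancy is
\[
\Red_n=\inf_{\text{codes}}\ \sup_{\theta\in\Theta,\,\gw\in\cW^n}K(\gP_{\theta,\gw},\gQ_\gw).
\]
It describes an ideal problem: the data are independent, the model is exact, and the design is deterministic and revealed one point at a time.

A code carries no guarantee outside this ideal problem, so we never apply it to the real observations. We run it on simulated ones and use the real ones to weight the simulations. Simulated runs of an algorithm serve as experts in a related way in Ben-David et al.\ (2009).

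Since $\cX$ is standard Borel, a draw from $q_t$ is a measurable function of the conditioning variables and of a uniform variable $u_t$. Each $u\in[0,1]^n$ thus determines successive draws $Y_1(u),\ldots,Y_n(u)$ from the densities
\[
p_{u,t}=q_t\big(\cdot|W_1,\ldots,W_t,Y_1(u),\ldots,Y_{t-1}(u)\big).
\]
These densities form a new model, indexed by $u$, with covariates $(W_1,\ldots,W_t)$. Let $\widehat P_t$ be the forecasts of its recursive $T$-posterior for the uniform prior.

\begin{thm}\label{thm-code}
Let $\gW=(W_1,\ldots,W_n)$. For every model, every code and every process, with probability at least $1-e^{-\xi}$,
\[
\sum_{t=1}^nh^2(P_t\et,\widehat P_t)\le\inf_{\theta\in\Theta}\big[10L_n(\theta)+9K(\gP_{\theta,\gW},\gQ_\gW)\big]+4N_n+2\xi.
\]
The same bound holds in expectation without the term $2\xi$. In particular, $\sR_n\le9\,\Red_n$.
\end{thm}

\subsection{A converse}
By an \emph{additional candidate} $\theta_0$ we mean a sequence of densities $p_{\theta_0,t}$ which depend on $W_1,\ldots,W_t$ and $X_1,\ldots,X_{t-1}$.

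\begin{thm}\label{thm-lower}
Assume that $\cW$ is countable, that $\mu$ is a probability and that $b\le p_\theta(x|w)\le B$ for some $b\ge0$ and $B<\infty$. Set
\[
\kappa=4+2\log\frac{B}{\max(b,1/n)}\quad\text{and}\quad r_n=\frac{\Red_n}{4\kappa}-\frac12.
\]
\begin{enumerate}
\item[(i)] We have $r_n\le\sR_n\le9\,\Red_n$.
\item[(ii)] There is an additional candidate $\theta_0$ with the following property. For any estimators $\widetilde P_1,\ldots,\widetilde P_n$, each of which may use the whole sample, there is an uncorrupted process such that $L_n(\theta)=0$ for some $\theta\in\Theta\cup\{\theta_0\}$ and
\[
\E\Big[\sum_{t=1}^nh^2(P_t\et,\widetilde P_t)\Big]\ge r_n.
\]
On the other hand, the minimax remainder of $\Theta\cup\{\theta_0\}$ is at most $9\,\Red_n+3$ for every $\theta_0$.
\end{enumerate}
\end{thm}

When $b>0$, the robust problem for arbitrary processes has therefore the same order of difficulty as the ideal one. On a finite alphabet $\cX$, this holds for every model within a factor of order $\log(n|\cX|)$. The countability of $\cW$ only serves to make a code measurable.

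The lower bound rests on the fact that the same data have two explanations. Let $(\vartheta,\gW)$ have a distribution $\nu$ on $\Theta\times\cW^n$. Given this pair, draw $(X_1,\ldots,X_n)$ from $\gP_{\vartheta,\gW}$. We call the resulting sequence $(W_t,X_t)_{t\le n}$, with the filtration $\cG_{t-1}=\sigma(W_1,\ldots,W_t,X_1,\ldots,X_{t-1})$, the \emph{mixed process}. Its conditional distributions $\overline P_t=\E[P_{\vartheta,t}|\cG_{t-1}]$ define an additional candidate $\theta_\nu$. Set
\[
I(\nu)=\E\Big[\sum_{t=1}^nh^2(P_{\vartheta,t},\overline P_t)\Big].
\]
\begin{lem}\label{lem-two}
Any estimators $\widetilde P_1,\ldots,\widetilde P_n$ have cumulative risk at least $I(\nu)/4$, either under some $\gP_{\theta,\gw}$ or for the mixed process. For a forecaster, the first alternative holds.
\end{lem}
\begin{proof}
Let $A=\E\sum_th^2(P_{\vartheta,t},\widetilde P_t)$ and $A'=\E\sum_th^2(\overline P_t,\widetilde P_t)$. Then $A$ is an average of risks under the $\gP_{\theta,\gw}$, $A'$ is the risk for the mixed process, and $I(\nu)\le2A+2A'$. For a forecaster, Jensen's inequality given $\cG_{t-1}$ and the auxiliary randomisation yields $A'\le A$.
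\end{proof}

\subsection{Two bounds that do not survive dependence}
\begin{exa}[VC classes]
Let $\cX=\{0,1\}$ and $p_\theta(1|w)=\frac14+\frac12\mathbf 1_{w<\theta}$ for $\theta,w\in[0,1]$. Add the fair coin to this model. The result is a VC-subgraph class. On a deterministic design it has at most $n+2$ distinct elements, so the risk for independent data is $O(\log n)$.

Now take $\vartheta$ uniform and let $W_t$ be the midpoint of the dyadic interval of length $2^{1-t}$ that contains $\vartheta$, as in the bisection argument of Littlestone (1988). Then $P_{\vartheta,t}$ is determined by the $t$th binary digit of $\vartheta$, which is independent of $\cG_{t-1}$. Hence $\theta_\nu$ is the fair coin and $I(\nu)=n(1-\cos(\pi/12))$. Every estimator thus has risk at least $n/120$ for some process that follows the model exactly.
\end{exa}

\begin{exa}[Local complexity]
Take the i.i.d.\ Bernoulli model with $\vartheta$ uniform on $[0,1]$. The mixed process is P\'olya's urn, for which $\overline P_t(\{1\})=(1+\sum_{s<t}X_s)/(t+1)$. We have
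\[
\E\big[h^2(P_\vartheta,\overline P_t)\big]\ge\frac12\E\big[(\vartheta-\overline P_t(\{1\}))^2\big]=\frac1{12(t+1)}.
\]
The minimax risk on $[0,1]\cup\{\theta_\nu\}$ is therefore at least $\log(n/2)/48$.

Let $k=\lceil\sqrt n\rceil$ and let $\Pi$ be uniform on $\theta_\nu$ and the points $\sin^2(j\pi/2k)$, $0\le j\le k$. The squared Hellinger distance between the parameters $\sin^2\alpha$ and $\sin^2\alpha'$, with $\alpha,\alpha'\in[0,\pi/2]$, is $1-\cos(\alpha-\alpha')$. Consequently, along any trajectory, each ball \eqref{eq-ball} of radius $r\ge1$ contains between $1$ and $C\sqrt r$ atoms of $\Pi$. For every $\gamma>0$, the inequality
\[
0<\Pi(\sB_n(\theta,2r))\le e^{\gamma r}\Pi(\sB_n(\theta,r))
\]
then holds for all $\theta$ and all $r\ge C(\gamma)$. The local complexity of Baraud and Romon (2026) is thus bounded, whereas the minimax risk is not. A related logarithmic loss, for linear regression with adaptive covariates, was found by Lattimore (2023).
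\end{exa}

\section{Estimating the intensity of a point process}\label{sec-pp}
\subsection{The statistical framework}
Time is now continuous and $(\cF_t)$ satisfies the usual conditions. The ideal process $X\et$ and the observed process $X$ are adapted point processes on $(0,\infty)\times\cX$. Each has at most one point at any time, and finitely many in bounded time intervals. We denote by $N_t$ the number of points of their symmetric difference up to time $t$.

We assume that $X\et$ has compensator $S_t\et(dx)\,dt$, where $S_t\et$ is a predictable finite kernel with $\int_0^t|S_s\et|\,ds<\infty$. The model consists of observable intensities $S_{\theta,t}=p_{\theta,t}\cdot\mu$. The function $p_{\theta,t}(x)\ge0$ is jointly measurable in $\theta$, $x$ and $(\omega,t)$, the last pair being equipped with the predictable $\sigma$-algebra. We require that
\[
\Lambda_t(\theta)=\int_0^t|S_{\theta,s}|\,ds<\infty\quad\text{for all $\theta$ and $t$}.
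\]
The loss is $L_t(\theta)=\int_0^th^2(S_s\et,S_{\theta,s})\,ds$, and $\Phi_t$ is given by \eqref{eq-Phi}.

\subsection{The posterior and its property}
By induction on the points of $X$, we define $\Pi_t=Z_t^{-1}v_t\cdot\Pi$, where
\[
v_t(\theta)=e^{-\Lambda_t(\theta)/4}\prod_{(s,x)\in X,\ s\le t}g_s(\theta,x)\quad\text{and}\quad Z_t=\int_\Theta v_t\,d\Pi.
\]
Here $g_s$ is the function \eqref{eq-g} for $p_\theta=p_{\theta,s}$ and $\rho=\Pi_{s-}\propto v_{s-}\cdot\Pi$. We set
\[
R_t=\int_0^t\int_\Theta h^2(S_s\et,S_{\theta,s})\,d\Pi_{s-}(\theta)\,ds.
\]
We define $\widehat L_t(\theta)$ in the same way, with $S_{\theta,s}$ in place of $S_s\et$.

\begin{thm}\label{thm-pp}
With probability at least $1-e^{-\xi}$,
\[
R_t\le\Phi_t+2N_t+2\xi\quad\text{for all }t>0.
\]
If $T>0$ and $\widehat\theta$ is drawn from the probability proportional to $e^{-5\widehat L_T/8}\cdot\Pi$, then $L_T(\widehat\theta)\le7\Phi_T+12N_T+16\xi$ with probability at least $1-2e^{-\xi}$.
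\end{thm}

\subsection{An example}
Let $\cX$ be a single point of mass one, and let $X\et$ be a linear Hawkes process with $(\cF_t)$-intensity
\[
(a\et)^2+\sum_{s\in X\et,\ s<t}k\et(t-s)^2,\qquad a\et\ge0,\quad k\et\in\mathbb L_2(0,\infty).
\]
For $\theta=(a,k)$, we define $p_{\theta,t}$ by the same formula, with the observed process $X$ in place of $X\et$.

Let $\cK_1,\cK_2,\ldots$ be nonempty totally bounded subsets of $\mathbb L_2(0,\infty)$, and let $H_j(\epsilon)$ be the logarithm of the size of a smallest $\epsilon$-net of $\cK_j$. Under the prior, $a$ is standard exponential. Independently, a pair $(i,j)$ of positive integers is chosen with probability $[i(i+1)j(j+1)]^{-1}$, and $k$ is uniform on a smallest $(1/i)$-net of $\cK_j$.

\begin{cor}\label{cor-hawkes}
Let $T\ge1$ and let $n_T$ be the number of points observed up to time $T$. With probability at least $1-2e^{-\xi}$,
\begin{align*}
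C^{-1}\big[R_T+L_T(\widehat\theta)\big]\le{}&\inf_{i,j\ge1}\Big[n_T\inf_{k\in\cK_j}\|k\et-k\|^2+\frac{n_T}{i^2}+H_j(1/i)+\log(2ij)\Big]\\
&+(1+\|k\et\|^2)N_T+a\et+\log T+\xi.
\end{align*}
\end{cor}

Suppose that $k\et\in\cK_j$ with $H_j(\epsilon)=O(\epsilon^{-1/\alpha})$, as for a H\"older ball of smoothness $\alpha$ on a bounded interval. The infimum is then $O\big((1+n_T)^{1/(2\alpha+1)}\big)$, which is the usual nonparametric order, and $j$ need not be known. Rates for Hawkes processes are usually derived for stationary and uncorrupted data; see for instance Donnet et al.\ (2020). Here the process may be critical or supercritical and its memory may be infinite. Although an added or deleted point can affect all later intensities, it costs only $C(1+\|k\et\|^2)$.

\section{Proof of Theorem~\ref{thm-main}}\label{sec-pf}
The following lemma adapts the first inequality of Proposition~7 in Baraud and Romon (2026). We apply their inequality to the opponent $m^2$, and we show that it is unaffected by a truncation, which will absorb the corruptions.

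\begin{lem}\label{lem-key}
Let $\rho$, $(p_\theta)$ and $g$ be as in \eqref{eq-g}. Set $P_\theta=p_\theta\cdot\mu$ and assume that $\int|P_\theta|\,d\rho(\theta)<\infty$. Let $f=\max(1/g,2/5)$, so that $2/5\le f\le2$. For every finite measure $S$ and $\rho$-almost every $\theta$,
\begin{multline*}
\int_\cX(f(\theta,x)-1)\,dS(x)+\frac14\Big(|P_\theta|-\int_\Theta|P_{\theta'}|\,d\rho(\theta')\Big)\\
\le\frac52h^2(S,P_\theta)-\frac12\int_\Theta h^2(S,P_{\theta'})\,d\rho(\theta').
\end{multline*}
\end{lem}
\begin{proof}
Write $u=\sqrt{p_\theta}$ and $f=f(\theta,\cdot)$. Let $s^2$, with $s\ge0$, be the density of the absolutely continuous part of $S$ with respect to $\mu$. Since $h^2(S,P_\theta)=\frac12(|S|+|P_\theta|)-\int su\,d\mu$, the right-hand side minus the left-hand side equals
\[
\int(2-f)\,dS+\int\Big(u^2-\frac52su+\frac12sm\Big)d\mu.
\]
As $f\le2$, it suffices to prove that, $\mu$-almost everywhere,
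\begin{equation}\label{eq-amgm}
(2-f)s^2+u^2+\frac{s(u+m)}2\ge3su.
\end{equation}

The function $m$ is finite $\mu$-a.e., because $m^2\le\int p_\theta\,d\rho$. By Fubini's theorem, for $\rho$-almost every $\theta$ we have $u=0$ $\mu$-a.e.\ on $\{m=0\}$, and \eqref{eq-amgm} is then obvious on this set.

Where $0<m<\infty$, there are two cases. If $f=1/g$, then $2-f=2u/(u+m)$. The three terms on the left of \eqref{eq-amgm} have product $(su)^3$, and the claim is the inequality between arithmetic and geometric means. If $f=2/5$, it follows from $\frac85s^2+u^2\ge2\sqrt{8/5}\,su\ge\frac52su$.
\end{proof}

Let $f_t=\max(1/g_t,2/5)$, $\ell_t(\theta)=h^2(P_t\et,P_{\theta,t})$ and $\overline\ell_t=\Pi_{t-1}(\ell_t)$. These quantities are determined by $\cF_{t-1}$. Since $g_t\ge1/2$, the measures $\Pi_{t-1}$ and $\Pi$ are equivalent. All the $P_{\theta,t}$ have mass one, so Lemma~\ref{lem-key} gives, for $\Pi$-almost every $\theta$,
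\[
\int_\cX f_t(\theta,x)\,dP_t\et(x)\le1+\frac52\ell_t(\theta)-\frac12\overline\ell_t\le\exp\Big[\frac52\ell_t(\theta)-\frac12\overline\ell_t\Big].
\]
By Fubini's theorem,
\[
M_n=\int_\Theta\exp\Big[\frac12R_n-\frac52L_n(\theta)\Big]\prod_{t=1}^nf_t(\theta,X_t\et)\,d\Pi(\theta)
\]
is then a positive supermartingale with $M_0=1$.

Let $G_n(\theta)=\prod_{t\le n}g_t(\theta,X_t)$ be the density of $\Pi_n$ with respect to $\Pi$. Two values of $f_t$ differ by a factor at most $5$, hence
\[
\frac1{G_n(\theta)}\le\prod_{t=1}^nf_t(\theta,X_t)\le5^{N_n}\prod_{t=1}^nf_t(\theta,X_t\et).
\]
Since $\int G_n\,d\Pi=1$, the Cauchy--Schwarz inequality yields
\begin{equation}\label{eq-cs}
e^{-\Phi_n/2}=\Big(\int e^{-5L_n/4}d\Pi\Big)^2\le\int\frac{e^{-5L_n/2}}{G_n}\,d\Pi\le5^{N_n}e^{-R_n/2}M_n.
\end{equation}
Therefore $R_n\le\Phi_n+(2\log5)N_n+2\log M_n$ for all $n$, and $2\log5<4$. By the maximal inequality for positive supermartingales, $\sup_nM_n\le e^\xi$ with probability at least $1-e^{-\xi}$. By Jensen's inequality, $\E[\log M_n]\le0$. Both claims follow.\qed

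\section{Other proofs}\label{sec-other}
\subsection{Proof of Corollary~\ref{cor-single}}
We have $\widehat L_n\le2L_n+2R_n$ and $L_n\le2\widehat L_n+2R_n$. Apply Markov's inequality to $\exp[5\widehat L_n(\widehat\theta)/8]$, given the data. With probability at least $1-e^{-\xi}$,
\[
\frac58\widehat L_n(\widehat\theta)\le-\log\int e^{-5\widehat L_n/8}d\Pi+\xi\le\frac54R_n+\frac14\Phi_n+\xi.
\]
On this event,
\begin{equation}\label{eq-single}
L_n(\widehat\theta)\le6R_n+\frac45\Phi_n+\frac{16}5\xi,
\end{equation}
and we conclude by Theorem~\ref{thm-main}.

\subsection{Proof of Corollary~\ref{cor-stat}}
By stationarity, the risk given $k$ is the expectation of the $(k+1)$th term of $R_n$. The risk therefore equals $\E[R_n]/n\le\E[\Phi_n]/n$. It remains to use \eqref{eq-Phi} with a deterministic $\nu$, and stationarity once more.

\subsection{Proof of Proposition~\ref{prop-loc}}
Fix $j$ and condition on the previous blocks. Set $c=2^j/96$, $r=4D/c$, $d(\theta)=h^2(P_\theta,P_{\theta\et})$ and $\delta=d(\widetilde\theta_{j-1})$. Summing over the shells $\sB(2^{i+1}r)\setminus\sB(2^ir)$, we get
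\[
\int e^{-cd/2}d\Pi\le\Pi(\sB(r))\Big[1+\sum_{i\ge0}e^{(i+1-2^{i+1})D}\Big]\le2\Pi(\sB(r)).
\]
Let $\nu$ be $\Pi$ conditioned on $\sB(r)$. Since $d(\theta)/2-\delta\le h^2(P_\theta,P_{\widetilde\theta_{j-1}})\le2d(\theta)+2\delta$,
\[
K(\nu,\Pi^{(j)})\le\log2+c\delta+2c(r+\delta)\le9D+3c\delta.
\]
Write $e_j=\E[h^2(P\et,P_{\widetilde\theta_j})]$ and $e\et=h^2(P\et,P_{\theta\et})$, so that $\E[\delta]\le2e_{j-1}+2e\et$. Corollary~\ref{cor-stat} gives
\[
e_j\le10e\et+10r+\frac{36D}{2^j}+\frac{\E[\delta]}8\le\frac{e_{j-1}}4+11e\et+\frac{CD}{2^j}.
\]
Hence $e_J\le4^{-J}+15e\et+2CD2^{-J}$, and $2^{-J}\le4/n$.

\subsection{Proof of Proposition~\ref{prop-ant}}
For probabilities $P=p\cdot\mu$, $P'=p'\cdot\mu$ and $S$, Proposition~7 of Baraud and Romon (2026) states that $\Psi=\psi(\sqrt{p'/p})$ satisfies
\[
S(\Psi)\le\tfrac52h^2(S,P)-\tfrac12h^2(S,P')\quad\text{and}\quad S(\Psi^2)\le2h^2(S,P)+2h^2(S,P').
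\]
Let $a=5\lambda+8\lambda^2$ and $b=\lambda-8\lambda^2>0$. Since $e^z\le1+z+z^2$ for $|z|\le1$,
\[
S(e^{2\lambda\Psi})\le\exp[ah^2(S,P)-bh^2(S,P')].
\]
Let $\gT\et$ be the statistic computed from the ideal data. By successive conditioning, $\exp[2\lambda\gT\et(\theta,\theta')-aL_n(\theta)+bL_n(\theta')]$ has mean at most one. We integrate with respect to $\Pi\otimes\Pi$ and use Markov's inequality, \eqref{eq-gibbs} and $|\gT-\gT\et|\le2N$. With probability at least $1-e^{-\xi}$, all probabilities $\rho$ on $\Theta^2$ then satisfy
\begin{equation}\label{eq-pac}
\int[2\lambda\gT(\theta,\theta')-aL_n(\theta)+bL_n(\theta')]\,d\rho\le K(\rho,\Pi\otimes\Pi)+\zeta,
\end{equation}
where $\zeta=N+\xi$.

Work on this event and fix $\nu$ with $k=K(\nu,\Pi)<\infty$. By \eqref{eq-gibbs}, for every $\theta$,
\begin{equation}\label{eq-inner}
\lambda\,\nu(\gT(\theta,\cdot))+K(\widetilde\Pi_\theta,\Pi)\le\lambda\overline\gT(\theta)+k.
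\end{equation}
As $\gT$ is antisymmetric, integration gives $\int K(\widetilde\Pi_\theta,\Pi)\,d\nu(\theta)\le\lambda\nu(\overline\gT)+k$. Taking $d\rho=d\nu(\theta)\,d\widetilde\Pi_\theta(\theta')$ in \eqref{eq-pac}, we deduce that
\[
\lambda\nu(\overline\gT)\le a\nu(L_n)+2k+\zeta.
\]
Next take $\rho=\nu\otimes\Pi_X$. By antisymmetry and \eqref{eq-inner},
\[
b\,\Pi_X(L_n)\le a\nu(L_n)+2\lambda\Pi_X(\overline\gT)+K(\Pi_X,\Pi)+3k+\zeta.
\]
Finally, \eqref{eq-gibbs} with $F=\lambda(1-\beta)\overline\gT$ shows that
\[
2\lambda\Pi_X(\overline\gT)+K(\Pi_X,\Pi)\le2\lambda\nu(\overline\gT)+\frac{2k}{1-\beta}.
\]
Altogether, $b\,\Pi_X(L_n)\le3a\nu(L_n)+[7+2/(1-\beta)]k+3\zeta$. We conclude by choosing the minimiser $\nu$ in \eqref{eq-Phi}.

\subsection{Proof of Theorem~\ref{thm-code}}
By Theorem~\ref{thm-main}, it suffices to bound the resolvability $\Phi_n'$ of the model indexed by $u$. Fix a trajectory, so that $\gW$ and the $P_t\et$ are constants. For $y\in\cX^n$, let $Q_t^y$ have density $q_t(\cdot|W_1,\ldots,W_t,y_1,\ldots,y_{t-1})$. When $u$ is uniform, $(Y_1(u),\ldots,Y_n(u))$ has distribution $\gQ_\gW$. Hence
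\[
\Phi_n'=-4\log\int_{\cX^n}\exp\Big[-\frac54\sum_{t=1}^nh^2(P_t\et,Q_t^y)\Big]d\gQ_\gW(y).
\]
Let $\theta\in\Theta$ and $k=K(\gP_{\theta,\gW},\gQ_\gW)$. The chain rule gives
\[
k=\int\sum_{t=1}^nK(P_{\theta,t},Q_t^y)\,d\gP_{\theta,\gW}(y)\ge2\int\sum_{t=1}^nh^2(P_{\theta,t},Q_t^y)\,d\gP_{\theta,\gW}(y).
\]
Applying \eqref{eq-gibbs} on $\cX^n$ with $\nu=\gP_{\theta,\gW}$, we obtain
\[
\Phi_n'\le5\int\sum_{t=1}^nh^2(P_t\et,Q_t^y)\,d\gP_{\theta,\gW}(y)+4k\le10L_n(\theta)+9k.
\]
This holds for every trajectory and every $\theta$, as required.

\subsection{Proof of Theorem~\ref{thm-lower}}
The upper bound in (i) is Theorem~\ref{thm-code}. For the one in (ii), give prior mass $1/2$ to $\theta_0$ and spread the rest uniformly over $[0,1]^n$. The resolvability is then at most $\min(\Phi_n',5L_n(\theta_0))+4\log2$, and $4\log2<3$.

By Lemma~\ref{lem-two}, both lower bounds follow once we find $\nu$ with $I(\nu)\ge\Red_n/\kappa-2$; we then take $\theta_0=\theta_\nu$. We use a minimax argument of the redundancy--capacity type (see Haussler, 1997).

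Let $\mathcal Q$ be the set of codes with $1/n\le q_t\le B$. We identify such a code with the family of its joint densities $\gq_\gv=\prod_{s\le t}q_s\in\mathbb L_2(\mu^{\otimes t})$, for $\gv\in\cW^t$ and $t\le n$. Up to null sets, these families are characterised by $\gq_\emptyset=1$ and
\[
\int\gq_{(\gv,w)}\,d\mu(y_t)=\gq_\gv,\qquad\frac{\gq_\gv}n\le\gq_{(\gv,w)}\le B\gq_\gv\qquad(\gv\in\cW^{t-1},\ w\in\cW).
\]
Thus $\mathcal Q$ is convex, and compact for the product of the weak topologies. The divergence $K(\gP_{\theta,\gw},\gQ_\gw)$ is a convex and norm-continuous function of $\gq_\gw$ on $\{n^{-n}\le\gq_\gw\le B^n\}$, hence it is weakly lower semicontinuous.

The minimax theorem of Fan (1953) allows a minimum and a supremum to be exchanged when the function is convex and lower semicontinuous on a compact convex set in the first variable, and concave in the second. It gives
\[
\Red_n\le\sup_\nu\min_{\mathcal Q}\int K(\gP_{\theta,\gw},\gQ_\gw)\,d\nu(\theta,\gw),
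\]
where $\nu$ runs over the finitely supported probabilities on $\Theta\times\cW^n$.

Given $\nu$, let $\overline p_t$ be the density of $\overline P_t$, taken equal to $1$ on histories that the mixed process does not reach. Consider the code $q_t=(1-1/n)\overline p_t+1/n$ and write $Q_t=q_t\cdot\mu$. Since $b\le1\le B$, we have $\max(b,1/n)\le q_t\le B$. Lemma~7.23 of Massart (2007) states that
\[
K(P,Q)\le\big(4+2\log\|dP/dQ\|_\infty\big)h^2(P,Q).
\]
Together with the chain rule and the convexity of $h^2$, this yields
\[
\int K(\gP_{\theta,\gw},\gQ_\gw)\,d\nu=\E\sum_{t=1}^nK(P_{\vartheta,t},Q_t)\le\kappa\,\E\sum_{t=1}^n\Big[h^2(P_{\vartheta,t},\overline P_t)+\frac1n\Big].
\]
Hence $\Red_n\le\kappa(\sup_\nu I(\nu)+1)<\infty$, and a suitable $\nu$ exists.

\subsection{Proof of Theorem~\ref{thm-pp}}
The process $v_{t-}(\theta)$ is adapted and left-continuous, so $g_t$ and $f_t=\max(1/g_t,2/5)$ are predictable. Set $\overline\lambda_s=\int|S_{\theta,s}|\,d\Pi_{s-}(\theta)$ and $\overline\Lambda_t=\int_0^t\overline\lambda_s\,ds$.

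The normalising constant $Z$ does not jump at the points of $X$, because $\int g_s(\theta,x)\,d\Pi_{s-}(\theta)=1$. Between these points, $dv_t(\theta)=-\frac14|S_{\theta,t}|v_t(\theta)\,dt$. Tonelli's theorem then gives
\[
Z_t=1-\frac14\int_0^tZ_s\overline\lambda_s\,ds.
\]
As $Z$ is positive and non-increasing, $\overline\Lambda_t$ is finite and $Z_t=e^{-\overline\Lambda_t/4}$.

Let $G_t=v_t/Z_t$ be the density of $\Pi_t$. In a product of values of $f$, an added point contributes a factor at most $2$, and a deleted point removes a factor at least $2/5$. Therefore
\begin{equation}\label{eq-Gt}
\frac1{G_t(\theta)}\le\Big(\frac52\Big)^{N_t}e^{(\Lambda_t(\theta)-\overline\Lambda_t)/4}\prod_{(s,x)\in X\et,\ s\le t}f_s(\theta,x).
\end{equation}

For each $\theta$, the stochastic exponential
\[
\mathcal E_t(\theta)=\exp\Big[-\int_0^t\int_\cX(f_s(\theta,x)-1)\,dS_s\et(x)\,ds\Big]\prod_{(s,x)\in X\et,\ s\le t}f_s(\theta,x)
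\]
is a positive local martingale (Br\'emaud, 1981, Chapter~VIII), hence a supermartingale. So is $M_t=\int\mathcal E_t\,d\Pi$, and $M_0=1$. Since $2/5\le f\le2$, each path of $\mathcal E$ is bounded on bounded intervals, uniformly in $\theta$. By dominated convergence, $M$ is right-continuous.

Fix a trajectory. For almost every $s$ we have $\overline\lambda_s<\infty$, so Lemma~\ref{lem-key} applies with $S=S_s\et$ and $\rho=\Pi_{s-}$, which is equivalent to $\Pi$. By Fubini's theorem, we may integrate it in time for $\Pi$-almost every $\theta$:
\[
\int_0^t\int_\cX(f_s(\theta,x)-1)\,dS_s\et(x)\,ds+\frac{\Lambda_t(\theta)-\overline\Lambda_t}4\le\frac52L_t(\theta)-\frac12R_t.
\]
With \eqref{eq-Gt}, this gives $e^{-5L_t/2}/G_t\le(5/2)^{N_t}e^{-R_t/2}\mathcal E_t$. Arguing as in \eqref{eq-cs}, we obtain
\[
R_t\le\Phi_t+2\log(5/2)N_t+2\log M_t\quad\text{for all }t>0.
\]
Since $\log(5/2)<1$, the maximal inequality proves the first claim. The second follows from \eqref{eq-single}, whose proof is unchanged.

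\subsection{Proof of Corollary~\ref{cor-hawkes}}
Let $\theta\et=(a\et,k\et)$. The inequality $(\sqrt x-\sqrt y)^2\le|x-y|$ gives $2L_T(\theta\et)\le N_T\|k\et\|^2$. By the triangle inequality for the Euclidean norm,
\[
\big(\sqrt{p_{\theta,t}}-\sqrt{p_{\theta\et,t}}\big)^2\le(a-a\et)^2+\sum_{s\in X,\ s<t}(k-k\et)^2(t-s).
\]
Consequently,
\[
L_T(\theta)\le N_T\|k\et\|^2+T(a-a\et)^2+n_T\|k-k\et\|^2.
\]
Given $i$ and $j$, let $k$ be a point of the $(1/i)$-net of $\cK_j$ closest to $k\et$. Its distance to $k\et$ exceeds that of $\cK_j$ by at most $1/i$. The set $[a\et,a\et+T^{-1/2}]\times\{k\}$ has prior mass at least
\[
T^{-1/2}e^{-a\et-1}(2ij)^{-2}e^{-H_j(1/i)}.
\]
We bound $\Phi_T$ by conditioning $\Pi$ on this set in \eqref{eq-Phi}. The result follows from Theorem~\ref{thm-pp}, whose two inequalities hold together with probability at least $1-2e^{-\xi}$ by its proof.

\end{document}
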